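\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\eu}{\mathrm e}
\newcommand{\bR}{\beta_{\mathrm{sep}}^{\mathbb R}}
\newcommand{\bC}{\beta_{\mathrm{sep}}^{\mathbb C}}

\begin{document}
\title[Real separating Noether number]{On the real separating Noether number of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real separating Noether number $\bR(G)$ of a finite group $G$ is the least $d$ for which polynomial invariants of degree at most $d$ distinguish the orbits in all real representations of $G$. We determine $\bR(G)$ up to a factor smaller than $10$ for every finite abelian group. We find its exact value when all invariant factors of $G$ are even, when $G$ has rank at most $3$, when the odd prime divisors of $|G|$ are large in terms of the rank, and when $G=C_n^r$ with $\gcd(n,6)>1$.
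\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a finite-dimensional vector space $V$ over a field $K$ of characteristic zero, and let $K[V]^G$ be the algebra of polynomial functions on $V$ that are constant on orbits. By Noether's theorem \cite{N16} it has generators of degree at most $|G|$. For abelian $G$ the best bound valid for all $V$ is the Davenport constant \cite{Sc91}, whose value is unknown in general.

To tell orbits apart one often needs less. The \textbf{separating Noether number} $\beta_{\mathrm{sep}}^K(G)$ is the least $d$ such that, for every $V$, any two points of $V$ in different orbits are distinguished by an invariant of degree at most $d$ (see \cite{KK10,Do25}). From now on let
\[
G=C_{n_1}\oplus\ldots\oplus C_{n_r}\quad\text{with}\quad 1=n_0<n_1\mid\ldots\mid n_r\quad\text{and}\quad r\ge1 .
\]
Over $\CC$ the problem is solved. After work of Domokos \cite{Do17}, Schefler \cite{Sc25a,Sc25b}, and Schefler, Zhao and Zhong \cite{SZZ25}, Huang \cite{Hu26} proved that $\bC(G)$ equals $n_s+\ldots+n_r$ for $r=2s-1$, and $n_s/p+n_{s+1}+\ldots+n_r$ for $r=2s$, where $p$ is the least prime divisor of $n_1$.

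In contrast to the bound for generators, $\beta^K_{\mathrm{sep}}(G)$ depends on $K$, and applications such as multireference alignment \cite{BBKNPW23} require $K=\R$. In that language, $\bR(G)$ is the least $d$ such that every signal $f\colon G\to\R$ is determined up to translation by its autocorrelations
\[
\sum_{g\in G}f(g+h_1)\cdots f(g+h_k),\qquad k\le d,\quad h_1,\ldots,h_k\in G
\]
(see Lemma \ref{lattice}). The corresponding question for multisets was answered by Pebody \cite{Pe04}, and bounds under hypotheses on the zeros of the Fourier transform are given in \cite{AB26}. Little was known about $\bR(G)$ itself. Clearly $\bR(G)\le\bC(G)$. Blum-Smith, Garcia, Hidalgo and Rodriguez showed that $\bR(C_p)=p$ for primes $p$ \cite[Proposition 3.13]{BGHR24}. Domokos \cite{Do25} gave a sufficient condition for separation over non-closed fields and computed $\bR(C_3\oplus C_3)$. In the introduction of that paper he raised the problem of finding exact degree bounds for real representations of finite abelian groups.

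We solve this problem exactly for several large classes of groups, and up to an absolute constant for all groups. Call an integer $j$ with $0\le j\le r$ \emph{admissible} if $j=r$ or $n_{j+1}/n_j$ is even, and put
\[
\mathsf b(G)=\max\Big\{n_j+\frac{n_{j+1}+\ldots+n_r}{2}\colon j\text{ is admissible}\Big\}.
\]
Thus $\mathsf b(G)\ge n_r$, with equality if $|G|$ is odd. For a prime $p$, let $\mathsf r_p(G)$ be the number of $n_i$ that are divisible by $p$.

\begin{theorem}\label{main}
We have
\[
\mathsf b(G)\le\bR(G)\le\max\Big\{\mathsf b(G),\ \frac{1+n_1+\ldots+n_r}{2}\Big\}.
\]
Moreover, $\bR(G)=\mathsf b(G)$ if every odd prime $p$ satisfies
\[
\mathsf r_p(G)\le\max\{2,\mathsf r_2(G)\}\qquad\text{or}\qquad p>(\mathsf r_p(G)+1)!\,.
\]
\end{theorem}

For instance, if $n$ has no prime divisor up to $(r+1)!$, then $\bR(C_n^r)=n$, whereas $\bC(C_n^r)>rn/2$. Our second theorem measures the influence of every prime. For a prime $p$ dividing $|G|$, put
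\[
\mathsf w_p(G)=\min\Big\{\sum_{i\colon p\mid n_i}\varepsilon_in_i\colon\ 0<\varepsilon_i\le1,\ \prod_{i\colon p\mid n_i}\varepsilon_i=\frac1p\Big\},
\]
and let $\mathsf w(G)$ be the largest of the numbers $\mathsf w_p(G)$.

\begin{theorem}\label{order}
For every nontrivial finite abelian group $G$,
\[
\max\Big\{n_r,\ \frac{\mathsf w(G)}{3\eu}\Big\}\le\bR(G)\le n_r+\mathsf w(G).
\]
\end{theorem}

The ratio of the two bounds is at most $1+3\eu<10$. If $p$ is the least prime divisor of $n$, then $\mathsf w(C_n^r)=rnp^{-1/r}$. Hence $\bR(C_p^r)>\mathsf b(C_p^r)$ for all odd primes $p<(r/(3\eu))^r$, so the factorial in Theorem \ref{main} is optimal up to a factor exponential in the rank.

We turn to consequences. For $y\in\F_p$, let $|y|_p$ be the least absolute value of an integer representing $y$. The largest minimum distance of a one-dimensional Lee code of length $k$ over $\F_p$ is
\[
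M(p,k)=\max_{a\in\F_p^k}\ \min_{l\in\F_p^\times}\ \sum_{i=1}^k|la_i|_p .
\]

\begin{corollary}\label{even}
If $n_1$ is even, in particular if $G$ is a $2$-group, then $\bR(G)=\mathsf b(G)$.
\end{corollary}

\begin{corollary}\label{homocyclic}
Let $n,r\ge2$ and let $p$ be the least prime divisor of $n$.
\begin{enumerate}
\item[(a)] If $p\in\{2,3\}$, then $\bR(C_n^r)=\max\{n,\ rn/p+1\}$.
\item[(b)] If $p$ is odd and $r'$ is the largest multiple of $(p-1)/2$ not exceeding $r$, then
\[
\frac{p+1}{4p}\,r'n+1\le\bR(C_n^r)\le\max\Big\{n,\ \frac{p+1}{4p}\,rn+\frac{p+1}{3}\Big\}.
\]
\item[(c)] If $n=p$, then $\bR(C_p^r)=\max\{p,\ M(p,r+1)\}$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{rank}
Let $r\le3$. Then $\bR(G)=\mathsf b(G)$, unless $G=C_n^3$ with $n=5$ or $n\equiv3\pmod 6$. In these cases $\bR(G)=\mathsf b(G)+1=n+1$.
\end{corollary}

We do not obtain an exact formula for all groups. By Corollary \ref{homocyclic}(c), such a formula would have to contain all values $M(p,k)$ exceeding $p$. The exact value also remains open for general $3$-groups.

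\medskip
Section 2 translates the problem into one on word lengths in extensions by a group of prime order, and estimates these lengths. Section 3 contains the proofs of the results above.

\section{Preliminaries}

For integers $a,b$ we write $[a,b]=\{x\in\Z\colon a\le x\le b\}$, while half-open intervals are real. For $x\in\R^k$ let $\|x\|=|x_1|+\ldots+|x_k|$, and let $e_1,\ldots,e_k$ be the standard basis. We use three standard facts on finite abelian groups. An element of maximal order generates a direct summand. Every quotient is isomorphic to a subgroup. The $i$th largest invariant factor of a subgroup divides the $i$th largest invariant factor of the group.

For a tuple $\chi=(\chi_1,\ldots,\chi_m)$ of complex characters of $G$, let
\[
L(\chi)=\{x\in\Z^m\colon\chi_1^{x_1}\cdots\chi_m^{x_m}=1\}.
\]
Let $L(\chi)_d$ be the subgroup generated by all $x\in L(\chi)$ with $\|x\|\le d$, and let $\lambda(\chi)$ be the least $d$ with $L(\chi)_d=L(\chi)$. The upper bound in the next lemma is essentially the real case of \cite[Corollary 5.6]{Do25}. We include the short proof.

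\begin{lemma}\label{lattice}
We have $\bR(G)=\max_\chi\lambda(\chi)$. This degree is already needed for the real regular representation.
\end{lemma}

\begin{proof}
Let $V_\chi$ be $\CC^m$, regarded as a real vector space on which $g\in G$ multiplies the $i$th coordinate by $\chi_i(g)$. The complex-valued polynomial invariants on $V_\chi$ are spanned by the monomials $z^a\bar z^{b}$ with $a-b\in L(\chi)$. Passing to real and imaginary parts, we may use these to test separation.

Let $d<\lambda(\chi)$. There is a homomorphism $\theta$ from $\Z^m$ to the unit circle which is trivial on $L(\chi)_d$ but not on $L(\chi)$. The points $(1,\ldots,1)$ and $(\theta(e_1),\ldots,\theta(e_m))$ agree on all invariant monomials of degree at most $d$, but not on all invariant monomials. Hence $\bR(G)>d$.

Conversely, let $d=\max_\chi\lambda(\chi)$. A single character of order $n_r$ shows that $d\ge2$. Every real representation embeds in its complexification, which is of the form $V_\chi$. Suppose that $v,w\in V_\chi$ agree on all invariants of degree at most $d$. Then $|v_i|=|w_i|$ for all $i$. After deleting coordinates we may assume that all $v_i$ are nonzero. The homomorphism $\theta(x)=\prod_i(w_i/v_i)^{x_i}$ takes values in the unit circle and is trivial on $L(\chi)_d=L(\chi)$. So it induces a character of $\langle\chi_1,\ldots,\chi_m\rangle$, which by duality is evaluation at some $g\in G$. This means that $w=gv$.

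For the last assertion, linear invariants clearly do not suffice, so let $2\le d<\lambda(\chi)$ and take $\theta$ as in the second paragraph. As $\theta$ is trivial on $L(\chi)_2$, the rule $c(\chi_i^{\pm1})=\theta(e_i)^{\pm1}$ is well defined on $X=\{\chi_1^{\pm1},\ldots,\chi_m^{\pm1}\}$. The functions $\sum_{\rho\in X}\rho$ and $\sum_{\rho\in X}c(\rho)\rho$ are real-valued. They agree on all invariant monomials of degree at most $d$ in the Fourier coefficients, and they are not translates of each other because $\theta$ is nontrivial on $L(\chi)$.
\end{proof}

By \cite[Section 3]{Bl24}, $\lambda(\chi)$ is also the least $d$ such that the invariant field of the complex representation $\chi_1\oplus\ldots\oplus\chi_m$ is generated by fractions $f_1/f_2$ with $\deg f_1+\deg f_2\le d$. Our results therefore apply equally to the maximum of that degree over all complex representations.

Let $p$ be a prime. A \textbf{$p$-extension} $E=(H,Z,(g_1,\ldots,g_k))$ consists of a finite abelian group $H=\langle g_1,\ldots,g_k\rangle$ and a subgroup $Z$ of order $p$, such that $H/Z$ is isomorphic to a subgroup of $G$. We put
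\[
\delta(E)=\min\Big\{\|x\|\colon x\in\Z^k,\ \sum_{i=1}^kx_ig_i\in Z\setminus\{0\}\Big\},
\]
and we let $\delta_p(G)$ be the supremum of $\delta(E)$ over all $p$-extensions.

\begin{lemma}\label{extension}
We have $\bR(G)=\max_p\delta_p(G)$.
\end{lemma}

\begin{proof}
Given $E$, let $\Lambda\subsetneq L$ be the preimages of $\{0\}$ and $Z$ in $\Z^k$. Since $G$ is isomorphic to its character group, $L=L(\chi)$ for some $\chi$. All vectors of $L$ of norm less than $\delta(E)$ lie in $\Lambda$, whence $\lambda(\chi)\ge\delta(E)$.

Conversely, let $\chi$ be given and let $d=\lambda(\chi)$. The proper subgroup $L(\chi)_{d-1}$ of $L(\chi)$ lies in a subgroup $\Lambda$ of some prime index $p$. Then $H=\Z^m/\Lambda$, $Z=L(\chi)/\Lambda$ and the images of the $e_i$ form a $p$-extension $E$ with $\delta(E)\ge d$. Now apply Lemma \ref{lattice}.
\end{proof}

The next lemma refines the reduction to $r+1$ elements in \cite[Corollary 2.6]{Do17}.

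\begin{lemma}\label{reduced}
For every prime $p$ there is a $p$-extension $E=(H,Z,(g_1,\ldots,g_k))$ with $\delta(E)=\delta_p(G)$ and $k\le\mathsf r_p(G)+1$, such that
\[
H\cong C_{m_1}\oplus\ldots\oplus C_{m_k}\quad\text{with}\quad p\mid m_1\mid\ldots\mid m_k ,
\]
and such that, for $j=r+1-k$,
\begin{equation}\label{divides}
m_1\mid pn_j\qquad\text{and}\qquad m_i\mid n_{j+i-1}\quad\text{for all }i\in[2,k].
\end{equation}
If $k=1$, then $\delta_p(G)\le n_r$. If $k\ge2$, then $m_k\mid n_r$.
\end{lemma}

\begin{proof}
Start with any $p$-extension attaining $\delta_p(G)$, and let $\pi\colon H\to P$ be the projection onto the Sylow $p$-subgroup. We select $g_1,g_2,\ldots$ among the given generators and write $P_i=\langle\pi(g_1),\ldots,\pi(g_i)\rangle$. As long as $Z\not\subset P_{i-1}$, choose $g_i$ so that the order of $\pi(g_i)$ in $P/P_{i-1}$ is $q_i=\exp(P/P_{i-1})$. This is possible because every generating set of an abelian $p$-group contains an element of maximal order. Stop at the first $k$ with $Z\subset P_k$. Then $q_1\ge\ldots\ge q_k\ge p$.

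Replace $H$ by $\langle g_1,\ldots,g_k\rangle$, whose Sylow $p$-subgroup is $P_k$. This gives a $p$-extension $E$, and $\delta$ has not decreased. Splitting off elements of maximal order one at a time, we get $P_k\cong C_{q_1}\oplus\ldots\oplus C_{q_k}$. Since $Z\cap P_{k-1}=\{0\}$, for $i<k$ the element $\pi(g_i)$ still has order $q_i$ modulo $Z+P_{i-1}$. So the same argument gives
\[
P_k/Z\cong C_{q_1}\oplus\ldots\oplus C_{q_{k-1}}\oplus C_{q_k/p}.
\]
As $H$ has $k$ generators, it has exactly $k$ invariant factors $m_1\mid\ldots\mid m_k$, all divisible by $p$, and $H/Z\cong C_{m_1/p}\oplus C_{m_2}\oplus\ldots\oplus C_{m_k}$. This group embeds in $G$, which yields $k-1\le\mathsf r_p(G)$ and \eqref{divides}. The last two assertions follow from \eqref{divides}, because $\delta(E)=m_1/p$ when $k=1$.
\end{proof}

In the next three lemmas $E$ is as in Lemma \ref{reduced}. We write $\Lambda$ for the kernel of the map $\Z^k\to H$ with $e_i\mapsto g_i$, we fix $x\in\Z^k$ mapping to a generator of $Z$, and we put
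\[
t_i=[\langle g_1,\ldots,g_i\rangle:\langle g_1,\ldots,g_{i-1}\rangle].
\]
Each $t_i$ divides $m_k$. The lattice $\Lambda$ has a triangular basis with diagonal entries $t_1,\ldots,t_k$. Hence the box $B=\prod_i[0,t_i)$ is a system of representatives for $\R^k/\Lambda$. By definition,
\begin{equation}\label{difference}
\delta(E)\le\|y\|\quad\text{for all }y\in(a-b)x+\Lambda\text{ and all distinct }a,b\in[0,p-1].
\end{equation}

\begin{lemma}\label{major}
The product of any $s$ of the numbers $t_1,\ldots,t_k$ is at most $m_{k-s+1}\cdots m_k$. Consequently $F(t_1,\ldots,t_k)\le F(m_1,\ldots,m_k)$ for every symmetric function $F$ that is convex in the logarithms of its arguments. In particular, $\sum_it_i\le\sum_im_i$.
\end{lemma}

\begin{proof}
For $s=k$ both products equal $|H|$. Let $s<k$ and $q=m_{k-s}$. For finite abelian groups $A'\subset A$, the surjection $qA\to q(A/A')$ kills $qA'$, so $|qA|\ge|qA'|\,|q(A/A')|$. Therefore, for $I\subset[1,k]$ with $|I|=s$,
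\[
\prod_{i\in I}\frac{t_i}{q}\le\prod_{i=1}^k\frac{t_i}{\gcd(t_i,q)}\le|qH|=\prod_{i=k-s+1}^k\frac{m_i}{q}.
\]
Thus $(\log t_i)_i$ is majorized by $(\log m_i)_i$. It is therefore a convex combination of permutations of $(\log m_i)_i$ (see \cite[Chapter 2]{MOA11}), and the rest follows.
\end{proof}

Our main estimate bounds one relation by adding up the lengths of reduced forms of its multiples. In the complex case this technique is used in \cite{Sc25b,SZZ25}, and in \cite{Hu26} it is combined with bounds for diameters of Cayley digraphs. For $p=2$ the estimate below, together with Lemma \ref{major}, is a case of the diameter bound of Klopsch and Lev \cite{KL03}. The constant
\[
c_p=\frac{p+1}{4p}
\]
is that of the Plotkin bound for the Lee metric \cite{WG68}. The difficulty is that a coordinate with $t_i<m_k$ cannot in general be reduced modulo $t_i$ without changing other coordinates. A random translation avoids such reductions.

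\begin{lemma}\label{average}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\delta(E)\le\frac{p+1}{3p}(m_1+\ldots+m_k)$.
\item[(b)] Let $p$ be odd and let $n$ be a multiple of $m_k$. Put $\psi(n)=n$, and $\psi(t)=4t/3$ for proper divisors $t$ of $n$. Then
\[
\delta(E)\le c_p\sum_{i=1}^k\psi(t_i)\le c_p\,kn .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u$ uniformly at random in $\R^k/\Lambda$. For $a\in[0,p-1]$ let $y_a=(y_{a,1},\ldots,y_{a,k})\in B$ represent $u+ax$. Each $y_a$ is uniformly distributed in $B$, and $y_a-y_b\in(a-b)x+\Lambda$.

Fix $i$. For $0\le\tau<t_i$ let $N(\tau)$ be the number of $a$ with $y_{a,i}<\tau$. Then $\mathbb EN(\tau)=p\tau/t_i$ and
\[
\sum_{a<b}|y_{a,i}-y_{b,i}|=\int_0^{t_i}N(\tau)(p-N(\tau))\,d\tau .
\]
Let $f$ be the piecewise linear function interpolating $s(p-s)$ at the integers $s\in[0,p]$. It is concave, so Jensen's inequality gives
\begin{align}
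\mathbb E\sum_{a<b}|y_{a,i}-y_{b,i}|&\le\int_0^{t_i}f(p\tau/t_i)\,d\tau\notag\\
&=\frac{t_i}{p}\sum_{s=1}^{p-1}s(p-s)=\binom p2\frac{p+1}{3p}\,t_i .\label{line}
\end{align}
Summing over $i$ and using \eqref{difference} and Lemma \ref{major}, we obtain (a).

For (b), note that $n\Z^k\subset\Lambda$. In each difference $y_a-y_b$ we may therefore replace every coordinate $i$ with $t_i=n$ by its residue modulo $n$ of least absolute value. This absolute value is the distance $d_{ab}$ between $y_{a,i}$ and $y_{b,i}$ on the circle $\R/n\Z$. The half-circle $[\tau,\tau+n/2)$ contains exactly one of these two points for a set of $\tau$ of measure $2d_{ab}$. Since $p$ is odd, each half-circle separates at most $(p^2-1)/4$ of the pairs. Hence
\[
\sum_{a<b}d_{ab}\le\frac n2\cdot\frac{p^2-1}{4}=\binom p2c_p\,n .
\]
Using \eqref{line} for the other coordinates, we get the first inequality in (b). The second holds because $\psi(t)\le2n/3$ for every proper divisor $t$ of $n$.
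\end{proof}

For large primes, volume arguments of Minkowski--Blichfeldt type are stronger.

\begin{lemma}\label{packing}
\leavevmode
\begin{enumerate}
\item[(a)] If $p>k!$, then $\delta(E)\le m_k$.
\item[(b)] If $0<\varepsilon_i\le1$ and $\varepsilon_1\cdots\varepsilon_k=1/p$, then $\delta(E)\le\sum_i\varepsilon_im_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An open $\|\cdot\|$-ball of radius $m_k/2$ embeds in $\R^k/m_k\Z^k$ and occupies the proportion $1/k!$ of it. So two of the $p$ such balls centered at the points $ax$ meet, and \eqref{difference} applies.

(b) Let $F(u_1,\ldots,u_k)$ be the minimum of $\sum_i\varepsilon_iu_i$ over all $\varepsilon$ as in the statement. This function is symmetric. It is convex in $(\log u_i)_i$, because $\sum_i\varepsilon_iu_i$ is jointly convex in $(\log\varepsilon_i)_i$ and $(\log u_i)_i$, and $(\log\varepsilon_i)_i$ ranges over a simplex. By Lemma \ref{major} it suffices to show that $\delta(E)\le\sum_i\varepsilon_it_i$ for every $\varepsilon$.

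Let $Q$ be the image in $\R^k/\Lambda$ of the closed box $\{y\colon0\le y_i\le\varepsilon_it_i\}$. It occupies the proportion $1/p$ of this torus. If the $p$ compact sets $ax+Q$ were disjoint, their union would be closed and of full measure, hence the whole torus. This is impossible because the torus is connected. So two of them meet, and \eqref{difference} applies.
\end{proof}

All our lower bounds come from one construction.

\begin{lemma}\label{example}
Let $m_1,\ldots,m_k$ be multiples of $p$, let $g_1,\ldots,g_k$ be the standard basis of $H=C_{m_1}\oplus\ldots\oplus C_{m_k}$, and let $0\ne a\in\F_p^k$. Let $Z$ be generated by $z=\sum_ia_i(m_i/p)g_i$. If $H/Z$ embeds in $G$, then
\[
\bR(G)\ge\min_{l\in\F_p^\times}\sum_{i=1}^k\frac{m_i}{p}\,|la_i|_p .
\]
If $a_1=1$ and $m_1$ divides every $m_i$, then $H/Z\cong C_{m_1/p}\oplus C_{m_2}\oplus\ldots\oplus C_{m_k}$.
\end{lemma}

\begin{proof}
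The displayed minimum is the value of $\delta$ for this $p$-extension, so the inequality follows from Lemma \ref{extension}. For the second assertion, lift the $a_i$ to integers and put $g=g_1+\sum_{i\ge2}a_i(m_i/m_1)g_i$. Then $g$ has order $m_1$, the elements $g,g_2,\ldots,g_k$ form a basis of $H$, and $z=(m_1/p)g$.
\end{proof}

\section{Proofs of the main theorems and their corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
For admissible $j$, apply Lemma \ref{example} with $p=2$, $a=(1,\ldots,1)$ and $(m_1,\ldots,m_k)=(2n_j,n_{j+1},\ldots,n_r)$. This gives $\bR(G)\ge\mathsf b(G)$.

For $j\in[0,r]$ put $A_j=(n_j+\ldots+n_r)/2$. The index $j_0=r-\mathsf r_2(G)$ is admissible, and hence
\begin{equation}\label{Aj}
A_j\le\mathsf b(G)\quad\text{for all }j\in[j_0,r].
\end{equation}
Fix a prime $p$, and take $E$, $k$, $m_i$ and $j=r+1-k$ from Lemma \ref{reduced}. Then $j\ge r-\mathsf r_p(G)$.

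\begin{claim}\label{cl2}
If $p=2$, then $\delta_p(G)\le\mathsf b(G)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl2}]
Lemma \ref{average}(a) gives $\delta(E)\le(m_1+\ldots+m_k)/2$. If $j$ is admissible, this is at most $\mathsf b(G)$ by \eqref{divides}. Otherwise $k\ge2$ and $n_{j+1}/n_j$ is odd. Then $m_1$ divides $\gcd(2n_j,n_{j+1})=n_j$, so $\delta(E)\le A_j$. As $j\ge j_0$, the claim follows from \eqref{Aj}.
\end{proof}

\begin{claim}\label{clodd}
Let $p$ be odd. If $k\le3$, then $\delta_p(G)\le n_r$. If $k\ge4$, then $\delta_p(G)\le A_j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clodd}]
The case $k=1$ is part of Lemma \ref{reduced}. Since $c_p\le1/3$, for $k\in\{2,3\}$ Lemma \ref{average}(b) gives $\delta(E)\le m_k\le n_r$.

Let $k\ge4$ and put $S=m_2+\ldots+m_k$, which is a multiple of $m_1$. By \eqref{divides} it is enough to prove that
\begin{equation}\label{goal}
\delta(E)\le\frac{m_1}{2p}+\frac S2 .
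\end{equation}
We have
\[
\frac{m_1}{2p}+\frac S2-\frac{p+1}{3p}(m_1+S)=\frac{(p-2)S-(2p-1)m_1}{6p}.
\]
If $S\ge5m_1$, this is nonnegative, and Lemma \ref{average}(a) gives \eqref{goal}.

If $S\le4m_1$, there are two possibilities. The first is that all $m_i$ are equal. Then Lemma \ref{average}(b) gives $\delta(E)\le km_1/3\le(k-1)m_1/2=S/2$. The second is that $k=4$, $m_1=m_2=m_3$ and $m_4=2m_1$. Put $n=m_4$. By Lemma \ref{major} at most one $t_i$ equals $n$, so Lemma \ref{average}(b) gives
\[
\delta(E)\le\frac13\Big(n+3\cdot\frac{2n}{3}\Big)=n=\frac S2 .\qedhere
\]
\end{proof}

Since $n_r\le\mathsf b(G)$ and $A_j\le A_0$, the two claims and Lemma \ref{extension} prove the general upper bound.

It remains to show that $\delta_p(G)\le\mathsf b(G)$ for an odd prime $p$ satisfying one of the stated conditions. By Claim \ref{clodd} we may assume that $k\ge4$, so that $\mathsf r_p(G)\ge3$. If $\mathsf r_p(G)\le\mathsf r_2(G)$, then $j\ge j_0$, and we conclude by Claim \ref{clodd} and \eqref{Aj}. If $p>(\mathsf r_p(G)+1)!$, then $p>k!$, and Lemma \ref{packing}(a) gives $\delta_p(G)\le m_k\le n_r$.
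\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
We begin with the upper bound. Fix a prime $p$ and take $E$ from Lemma \ref{reduced}. We may assume that $k\ge2$. Then $p$ divides $n_{j+1},\ldots,n_r$, and $m_1\le n_r$. Take numbers $\varepsilon_i$ attaining $\mathsf w_p(G)$. For $i\in[2,k]$ give $m_i$ the weight $\varepsilon_{j+i-1}$, and give $m_1$ the product of the remaining $\varepsilon_i$ (the empty product being $1$). These $k$ weights have product $1/p$. Lemma \ref{packing}(b) and \eqref{divides} now yield
\[
\delta_p(G)\le m_1+\mathsf w_p(G)\le n_r+\mathsf w(G).
\]

By Theorem \ref{main} we have $\bR(G)\ge n_r$. For the other lower bound we use a random code, as in the Gilbert--Varshamov argument. Fix a prime $p$ dividing $|G|$ and let $I=\{i\colon p\mid n_i\}$. By continuity there is a $\tau>0$ with
\[
\prod_{i\in I}\min\{1,\tau/n_i\}=\frac1p .
\]
Then $W=\sum_{i\in I}\min\{n_i,\tau\}$ is at least $\mathsf w_p(G)$.

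Choose $a_i\in\F_p^\times$, for $i\in I$, independently and uniformly. Fix $l\in\F_p^\times$ and put
\[
Y_i=\frac{|la_i|_p}{p}\qquad\text{and}\qquad X_l=\sum_{i\in I}n_iY_i .
\]
The $Y_i$ are independent, and $\mathbb P(Y_i\le y)\le3y$ for all $y\ge0$. Indeed, for odd $p$ this probability is at most $2py/(p-1)$, and for $p=2$ we have $Y_i=1/2$. So $3Y_i$ stochastically dominates a uniform variable on the unit interval, and for $s>0$ we get
\[
\mathbb E\exp(-3\eu sY_i)\le\varphi(s):=\int_0^1\exp(-\eu su)\,du .
\]
We always have $\varphi(s)\le1/(\eu s)$. For $s\le1$, Jensen's inequality gives $\varphi(s)\le\varphi(1)^s\le\eu^{-s}$. Thus, for all $s>0$,
\[
\varphi(s)\le\min\{1,1/s\}\exp(-\min\{s,1\}).
\]
Markov's inequality, applied to $\exp(-3\eu X_l/\tau)$, now shows that
\[
\mathbb P\Big(X_l\le\frac{W}{3\eu}\Big)\le\eu^{W/\tau}\prod_{i\in I}\varphi(n_i/\tau)\le\frac1p .
\]
There are only $p-1$ values of $l$, so some choice of the $a_i$ gives $X_l>W/(3\eu)$ for all $l$. Apply Lemma \ref{example} to $H=\bigoplus_{i\in I}C_{n_i}$, all of whose quotients embed in $G$. We obtain $\bR(G)\ge\mathsf w_p(G)/(3\eu)$.
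\end{proof}

\begin{proof}[Proof of Corollary \ref{even}]
Here $\mathsf r_p(G)\le r=\mathsf r_2(G)$ for every prime $p$, so Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{homocyclic}]
(b) Apply Lemma \ref{example} with $k=r'+1$ and $(m_1,\ldots,m_k)=(p,n,\ldots,n)$. Let $a_1=1$, and let $a_2,\ldots,a_k$ take each value in $[1,(p-1)/2]$ equally often. For every $l\ne0$ we have $\sum_{i\ge2}|la_i|_p=r'(p+1)/4$, which gives the lower bound.

For the upper bound let $q$ be any prime, and take a $q$-extension $E$ from Lemma \ref{reduced}. We may assume that $k\ge2$, so that $q\mid m_k\mid n$. With $\psi$ as in Lemma \ref{average}(b), we claim that
\[
\sum_{i=1}^k\psi(t_i)\le rn+\frac{4q}{3}.
\]
This is clear for $k\le r$. If $k=r+1$, then $m_1=q$ and so $t_1\cdots t_k\le qn^r$. If $r$ of the $t_i$ equal $n$, the remaining one is at most $q$, and the claim holds. Otherwise two of the $t_i$ are at most $n/3$, because $n$ is odd, and the sum is at most $(r-1)n+8n/9$.

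Hence $\delta(E)\le c_qrn+(q+1)/3$. This bound is largest for $q=p$. Indeed, if $q>p$, then $pq\mid n$ and
\[
(c_p-c_q)rn=\frac{(q-p)rn}{4pq}\ge\frac{q-p}{2}.
\]

(a) For $p=2$ this is Corollary \ref{even}. For $p=3$ we have $r'=r$, and the assertion follows from (b), since $\bR(C_n^r)$ is an integer which is at least $n$.

(c) A $q$-extension $E$ from Lemma \ref{reduced} with $k\ge2$ has $q=p$ and $H\cong C_p^k$, with basis $g_1,\ldots,g_k$. Hence $\delta(E)\le M(p,k)\le M(p,r+1)$. For $k=1$ we have $\delta(E)\le p$. The reverse inequality follows from Theorem \ref{main} and from Lemma \ref{example} with $H=C_p^{r+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
By Theorem \ref{main} and Corollary \ref{even} we may assume that $r=3$ and that $n_1$ is odd. Put $n=n_3$.

Suppose first that $n_1<n$. By Claims \ref{cl2} and \ref{clodd} it suffices to show that $\delta(E)\le n$ when $p$ is odd and $E$ is a $p$-extension from Lemma \ref{reduced} with $k=4$. In this case $p=m_1\le m_2\le n/2$, so by Lemma \ref{major} at most two of the $t_i$ equal $n$. If at most one does, then $\sum_i\psi(t_i)\le3n$, and Lemma \ref{average}(b) gives $\delta(E)\le n$. If two do, then by Lemma \ref{major} the other two have sum at most $p+n/2$, whence
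\[
\delta(E)\le c_p\,\frac{8n+4p}{3}.
\]
For $p=3$ this equals $8n/9+4/3$, which is less than $n+1$ because $n\ge6$. For $p\ge5$ it is at most $\frac{3}{10}\cdot\frac{10n}{3}=n$.

Now let $G=C_n^3$ with $n$ odd, so that $\mathsf b(G)=n$. Let $p$ be the least prime divisor of $n$. If $p=3$, then Corollary \ref{homocyclic}(a) gives $\bR(G)=n+1$. If $p\ge5$ and $n\ne p$, then $n\ge p^2$ and
\[
n-3c_pn\ge\frac{p(p-3)}{4}\ge\frac{p+1}{3},
\]
so Corollary \ref{homocyclic}(b) gives $\bR(G)=n$.

Finally let $n=p\ge5$, so that $\bR(G)=\max\{p,M(p,4)\}$. For $y\ne0$ the mean of $|ly|_p$ over $l\in\F_p^\times$ is $(p+1)/4$. Hence $M(p,4)\le p+1$, with equality if and only if there are $a_1,\ldots,a_4\in\F_p^\times$ such that
\begin{equation}\label{constant}
\sum_{i=1}^4|la_i|_p=p+1\quad\text{for all }l\in\F_p^\times .
\end{equation}
For $p=5$ this holds with $a=(1,2,1,2)$. It remains to exclude \eqref{constant} for $p\ge7$.

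Put $h=(p-1)/2$ and $\Phi(\xi)=\sum_{y\in\F_p}|y|_p\cos(2\pi y\xi/p)$. The second difference $|y+1|_p+|y-1|_p-2|y|_p$ equals $2$ at $y=0$, equals $-1$ at $y=\pm h$, and vanishes elsewhere. Therefore, for $\xi\ne0$,
\[
\Phi(\xi)=-\frac{\sin^2(\pi h\xi/p)}{\sin^2(\pi\xi/p)}\le0,\qquad\Phi(\pm1)=-\frac{1}{4\sin^2(\pi/(2p))}<-\frac{p^2}{\pi^2}.
\]
Multiplying \eqref{constant} by $\cos(2\pi la_1/p)$ and summing over $l\in\F_p^\times$, we get $\sum_i\Phi(a_1/a_i)=-(p+1)$. If $\nu$ is the number of $i$ with $a_i=\pm a_1$, it follows that
\[
\nu p^2<\pi^2(p+1).
\]
Since $\nu\ge1$, this is false for $p\ge11$. For $p=7$ two of the four $a_i$ agree up to sign, so after renumbering $\nu\ge2$, and it is false again.
\end{proof}

\end{document}
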